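# Semi-parametric regression with one-sided errors: Minimax rates and the gain from additive structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** When regression errors have a sharp end-point, the coefficients of a linear model can be estimated much faster than at the root-$n$ rate. We determine how much of this speed survives when the model also has a nonparametric part. Let the error distribution function behave like $t^\alpha$ at its end-point, $0<\alpha<2$, and let the nonparametric part be a sum of $s$-smooth functions of $d$ variables each. We show that the minimax rate for the linear coefficients is $n^{-(2s+d)/(2\alpha s+2d)}$, provided that the components or the design are smooth enough, and except for a single univariate component with $\alpha\le1/2$. The lower bound holds even if the laws of the errors and the covariates are known. One estimator attains it up to a logarithmic factor with both laws unknown, even when the linear covariates are functions of the others. A second attains it exactly under stronger conditions and yields chi-square confidence sets. Additive modeling therefore improves the exponent of the rate, whereas with regular errors it improves only the constant.

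## 1. Introduction

In the regular theory of semi-parametric regression, a smooth nuisance function costs at most a constant factor: the linear coefficients are estimated at the rate $n^{-1/2}$ with or without it. That theory requires finite Fisher information. The requirement fails for uniform, exponential and many other errors with a sharp end-point, which are standard in models of production frontiers and auctions. In this paper we find the optimal rate for such errors. It is always faster than $n^{-1/2}$, always slower than the rate of the purely linear model, and it depends on the structure given to the nuisance function.

The data are i.i.d. copies $(Y^i,X^i,Z^i)$ of $(Y,X,Z)$, where $X\in\mathbb R^p$, $Z=(Z_1,\dots,Z_k)$, each $Z_j\in[0,1]^d$, and
$$
Y=X^\top\beta+m(Z)+\epsilon,\qquad m(Z)=m_1(Z_1)+\cdots+m_k(Z_k). \tag{1}
$$
The choice $k=1$ gives the partially linear model, and $d=1$ gives the partially linear additive model. The $m_j$ have Hölder smoothness $s>0$. The error is non-negative and independent of $(X,Z)$. Its distribution function $G$ is unknown and is of order $t^\alpha$ as $t\downarrow0$, with $0<\alpha<2$. Uniform and exponential errors have $\alpha=1$, and for gamma and Weibull errors $\alpha$ is the shape parameter. Since $m$ may contain a constant, placing the end-point at zero is no restriction.

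The rate that we obtain is
$$
\delta_n=n^{-(2s+d)/(2\alpha s+2d)}. \tag{2}
$$
It involves the dimension $d$ of one component but not the number $k$ of components. We prove a lower bound of order $\delta_n$ and construct two estimators. The first loses a logarithmic factor. It needs no smoothness of the design when $2\alpha s^2>d^2$, and neither a density nor a moment of $\epsilon$. The second loses nothing, but requires an estimator of $E(X|Z)$. The cases that remain open are listed in Section 4.

Root-$n$ estimation in the partially linear model goes back to Robinson [17]; see Donald and Newey [3] for series methods. For errors with finite Fisher information, Yu, Mammen and Park [21] showed that in the additive model the information on $\beta$ is carried by the residual of $X$ from its projection onto the additive functions. We use that residual in Section 3.2. For one-sided errors, the two extremes of (1) are well understood. Without $m$ the rate is $n^{-1/\alpha}$; see Smith [18], Knight [12] and, for $\alpha=1$, Chernozhukov and Hong [2]. Without $X$, and for $k=1$, the frontier is estimable at the rate $n^{-s/(\alpha s+d)}$; see [7, 8, 10].

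The closest work is that of Reiß and Selk [15], which follows Korostelev and Tsybakov [13] and Gayraud [4]. They obtained the optimal rate $n^{-(s+1/2)/(s+1)}$ for linear functionals of a univariate frontier. This is (2) for $\alpha=d=1$. Their regression result assumes $s\le1$, an equidistant design and a known value of the error density at zero, and their model has no linear part. Semi-parametric frontiers have been studied by Johnson and Kuosmanen [11] for contextual variables, and by Neumeyer, Selk and Tillier [14], who prove consistency for a transformation parameter. To our knowledge, the optimal rate for $\beta$ in (1) has not been determined for any $\alpha<2$. The rate (2) improves by a power of $n$ on both least squares and the frontier rate.

## 2. Semi-parametric rate bound

Let $C^s(L)$ be the class of functions on $[0,1]^d$ whose derivatives up to order $\lceil s\rceil-1$ are bounded by $L$, and whose derivatives of that order are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. Let $\mathcal M^s$ consist of the sums $\sum_jf_j(z_j)$ with $f_j\in C^s(L)$. Let $\mathcal H$ be the space of all such sums with square integrable $f_j$. Fix $L>0$ and $0<c_0\le\min\{1/p,1/6\}$.

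**Assumptions A.**

- **A1.** $|X|\le1$, and $Z$ has a density between $c_0$ and $1/c_0$ on $[0,1]^{kd}$.
- **A2.** $E[v^\top X-f(Z)]^2\ge c_0$ for all unit vectors $v$ and all $f\in\mathcal H$.
- **A3.** $|\beta|\le L$ and $m\in\mathcal M^s$.
- **A4.** $\epsilon\ge0$ is independent of $(X,Z)$, and $G(t)\ge c_0t^\alpha$ for $0<t\le1$.

Three sequences occur throughout:
$$
a_n=n^{-s/(\alpha s+d)},\qquad N=na_n^\alpha=a_n^{-d/s},\qquad b_n=a_n(\log n)^{s/d}.
$$
In terms of them, $\delta_n=a_nN^{-1/2}=(na_n^{\alpha-2})^{-1/2}$.

We first explain (2) heuristically. A component $m_j$ can be changed by $h^s$ on a cube of side $h$. About $nh^{d+\alpha s}$ observations have $Z_j$ in that cube and an error below $h^s$, so a change of size $h^s=a_n$ cannot be detected reliably. Such changes act like extra noise and blur the end-point at the scale $a_n$. A density blurred in this way has Fisher information of order $a_n^{\alpha-2}$, and the regular information bound then suggests $\delta_n$.

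This argument ignores the fact that neighboring observations share almost the same perturbation of $m$, so that their differences are hardly blurred. The proof has to control the information in all such clusters, and this is where the restriction in Theorem 1 arises.

For the lower bound we fix the error law. Suppose that it is supported on an interval $(0,t_+)$, $t_+\le\infty$, and has a positive, locally absolutely continuous density $g$ there. With $\rho(t)=\min\{t,t_+-t\}$, we require that for some $C$ and all $0<u\le1$,
$$
\int_{\rho\le u}g\le Cu^\alpha,\qquad\int_{\rho>u}(g')^2/g\le Cu^{\alpha-2}. \tag{3}
$$
This holds for gamma and Weibull laws with shape $\alpha$, and for beta laws with parameters $\alpha$ and $\alpha'\ge\alpha$. With $\alpha=1$ it holds for uniform, exponential and half-normal laws.

**Theorem 1.** *Suppose that $kd\ge2$ or $\alpha>1/2$. Fix an error law satisfying (3), and a law of $(X,Z)$ satisfying A1 and $E(X|Z)=0$. There is $c>0$ such that, for all large $n$,*
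$$
\inf_{\hat\beta}\ \sup_{|\beta|\le L,\ m\in\mathcal M^s}P\big(|\hat\beta-\beta|\ge c\,\delta_n\big)\ge1/4 .
$$
*The infimum is over all estimators, including those that use the two fixed laws.*

All proofs are in the Appendix. Since $\delta_n\gg n^{-1/\alpha}$, no finite smoothness of $m$ restores the rate of the linear model.

## 3. Rate-optimal estimation

We split the data into three parts. To simplify notation each part has size $n$, which affects only constants. The estimators may use $\alpha,s,L,c_0$, but not $G$ or the law of the covariates. Statements involving $O_p$, $o_p$ or probabilities tending to one are uniform over the distributions that satisfy the stated assumptions.

### 3.1. Preliminary estimators

Call $h$ dyadic if $1/h$ is a power of two. For such $h$, let $\mathcal S(h)\subset\mathcal H$ consist of the sums whose components are polynomials of degree less than $s$ on each cube of the regular partition of $[0,1]^d$ with side $h$. When a second smoothness index $r$ is present, we allow degrees less than $\max\{s,r\}$. Let $h_1$ be the largest dyadic number with $h_1^s\le b_n$.

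We need two estimators of $m$. One is uniformly accurate to order $b_n$, and the other is accurate to order $a_n$ at most points. In the next theorem, the probabilities in (iii) refer to a new observation.

**Theorem 2.** *Assume A1–A4. There are a constant $C_*$ and estimators $\bar\beta,\tilde m,\bar m$, based on the first two samples, such that with probability tending to one:*

*(i) $|\bar\beta-\beta|\le C_*a_n$;*

*(ii) $\sup|\tilde m-m|\le C_*b_n$, and $\tilde m\in\mathcal M^s+\mathcal S(h_1)$;*

*(iii) $\Delta=\bar m-m$ satisfies*
$$
\Delta\le C_*b_n,\qquad P\big(|\Delta(Z)|>C_*a_n\big)\le c_0/2,\qquad P\big(\epsilon<\Delta(Z)-C_*a_n\big)\le C_*a_n^\alpha .
$$

The construction selects a frontier from a finite net by pairwise comparisons, in the manner of Birgé [1]. It then corrects each component locally by means of low order statistics.

### 3.2. Profiling with exponential tilts

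We now work with the third sample. For a dyadic $h_2$, let $w^i\in\mathbb R^p$ be the residuals from the least squares regression of $X^i$ on $\mathcal S(h_2)$. Put
$$
\hat\Gamma=n^{-1}\sum_iw^iw^{i\top},\qquad R^i=Y^i-X^{i\top}\bar\beta-\tilde m(Z^i),\qquad S(t)=\frac{\sum_iw^ie^{-tR^i}}{\sum_ie^{-tR^i}} .
$$
The estimator $\bar\beta-\hat\Gamma^{-1}S'(0)$ is profile least squares applied to $Y-\tilde m(Z)$, and it converges only at the root-$n$ rate. We replace $S'(0)$ by an extrapolation from large values of $t$.

Two facts make this work. First, the Laplace transform of $G$ cancels from the ratio of the expectations of the numerator and the denominator. What remains is an analytic function that varies only on the scale $1/b_n$. Second, the random error of $S(t)/t$ is of order $t^{\alpha/2-1}n^{-1/2}$, which decreases in $t$.

Let $\tau=1/(4C_*b_n)$, $J=\lceil\log_2n\rceil$ and, for $1\le l\le J$,
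$$
\vartheta_l=\frac{(2l-1)\pi}{4J},\qquad t_l=\tau\sin^2\vartheta_l,\qquad\gamma_l=\frac{(-1)^{l-1}}{J}\cot\vartheta_l .
$$
The $t_l$ are the Chebyshev nodes of $[0,\tau]$, and the $\gamma_l$ are the values at zero of their Lagrange polynomials. Our first estimator is
$$
\hat\beta=\bar\beta-\hat\Gamma^{-1}\sum_{l=1}^J\gamma_l\,S(t_l)/t_l .
$$
Emphasizing extreme observations by a strong transformation is familiar from Girard and Jacob [6]. Independence of the noise is used to remove higher order bias, in a regular setting, by Jin, Mackey and Syrgkanis [9].

Let $\eta$ be the coordinatewise $L_2$ projection of $X$ onto $\mathcal H$, which is closed by A1.

**Theorem 3.** *Assume A1–A4 and one of the following conditions:*

*(a) $2\alpha s^2>d^2$, and $h_2\asymp\{(\log n)^2/n\}^{1/d}$;*

*(b) the coordinates of $\eta$ lie in $\mathcal M^r$ with $2\alpha sr>d^2$, and $h_2\asymp n^{-1/(2r+d)}$.*

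*Then*
$$
\hat\beta-\beta=O_p\big(\delta_n(\log n)^{(2-\alpha)(1+s/(2d))}\big).
$$

For twice differentiable univariate components, (a) holds whenever $\alpha>1/8$. The theorem also allows $X$ to be a non-additive function of $Z$, such as $X=Z_1Z_2$. In that case $\beta$ is not even identified in the model without additive structure.

### 3.3. Removing the logarithmic factor

Write $\mu(z)=E(X|Z=z)$.

**Assumptions B.**

- **B1.** $E\operatorname{var}(v^\top X|Z)\ge c_0$ for all unit vectors $v$.
- **B2.** $G(t)\le t^\alpha/c_0$ for all $t>0$.
- **B3.** An estimator $\hat\mu$ based on the first sample satisfies $|\hat\mu|\le1$ and $\|\hat\mu-\mu\|_{L_2(P)}=O_p(n^{-\kappa})$ for some $\kappa>d/(2\alpha s+2d)$.

Assumption B3 holds when $\mu$ is known, as in a randomized experiment. It also holds when the coordinates of $\mu$ lie in $\mathcal M^r$ with $2\alpha sr>d^2$, as we verify at the end of the proof of Theorem 3.

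Fix an infinitely differentiable, non-increasing function $\psi$ that equals $1$ on $(-\infty,-2]$, vanishes on $[2,\infty)$, and has $\psi'<0$ on $[-1,1]$. In the third sample, define
$$
\xi^i(\theta)=\{X^i-\hat\mu(Z^i)\}\,\psi\Big(\frac{Y^i-X^{i\top}\theta-\bar m(Z^i)}{6C_*a_n}\Big),
$$
$$
T(\theta)=n^{-1}\sum_i\xi^i(\theta),\qquad\hat\Omega(\theta)=n^{-1}\sum_i\xi^i(\theta)\xi^i(\theta)^\top .
$$
This is an estimating function of the type of Robins, Mark and Newey [16], localized at the end-point. Let $\check\beta$ minimize $|T|$ over $\Theta=\{\theta:|\theta-\bar\beta|\le C_*a_n\}$. For a quantile $x$ of the $\chi^2_p$ distribution, let
$$
\mathcal C=\{\theta\in\Theta:\ nT(\theta)^\top\hat\Omega(\theta)^-T(\theta)\le x\},
$$
where $\hat\Omega^-$ is the Moore–Penrose inverse.

**Theorem 4.** *Under A1–A4 and B1–B3, $\check\beta-\beta=O_p(\delta_n)$. Moreover, $P(\beta\in\mathcal C)\to P(\chi^2_p\le x)$, and the diameter of $\mathcal C$ is $O_p(\delta_n)$.*

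## 4. Comparison of rates

Take gamma errors, a uniform $Z$, and an independent $X$ that is uniform on $\{\pm p^{-1/2}\}^p$. This model satisfies the assumptions of all four theorems on the errors and the design. We therefore obtain the following result.

**Corollary.** *Suppose that $kd\ge2$ or $\alpha>1/2$.*

*(i) If $2\alpha s^2>d^2$, the minimax rate for $\beta$ under A1–A4 is $\delta_n$ up to a power of $\log n$.*

*(ii) For every $s>0$, the minimax rate is exactly $\delta_n$ over the subclass in which B1 and B2 hold and the coordinates of $\mu$ lie in $\mathcal M^r$, where $2\alpha sr>d^2$.*

The table gives the exponent of $1/n$ for $s=2$, with $D\ge2$ nonparametric covariates and a smooth design.

| | no nuisance function | additive, any $D$ | unstructured, $D=2$ | unstructured, $D=5$ | unstructured, $D=10$ |
|---|---|---|---|---|---|
| $\alpha=1/2$ | 2 | 5/4 | 1 | 3/4 | 7/11 |
| $\alpha=1$ | 1 | 5/6 | 3/4 | 9/14 | 7/12 |
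| $\alpha=3/2$ | 2/3 | 5/8 | 3/5 | 9/16 | 7/13 |

Without structure the exponent tends to $1/2$ as $D$ grows, so the benefit of the sharp end-point disappears. With additive structure the exponent does not depend on $D$.

Some questions are not settled here. For $k=d=1$ and $\alpha\le1/2$ our upper bounds hold, but we do not claim that they are sharp. We do not determine the rate when both $m$ and the design are rough, or whether any logarithm is needed in Theorem 3. The estimators do not adapt to $\alpha$ and $s$, and the search over a net in Theorem 2 is not computationally efficient.

## Appendix

We write $a=a_n$ and $b=b_n$. The letters $c,C$ denote positive constants that do not depend on $n$, and $n$ is taken to be large.

### Proof of Theorem 1

*Step 1: splitting the error law.* Let $\chi(x)=\cos(\pi x/2)$ on $[-1,1]$ and $\chi=0$ elsewhere. For $l\ge0$, put $\chi_l(t)=\chi(l+\log_2\min\{\rho(t),1\})$ on $(0,t_+)$. Then $\sum_l\chi_l^2=1$ and $|\chi_l'|\le C2^l$. On the support of $\chi_l$ we have $2^{-l-1}\le\min\{\rho,1\}\le2^{1-l}$.

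Put $q_l=\int\chi_l^2g$. We generate $\epsilon$ by drawing a label $l$ with probability $q_l$ and then sampling from $\chi_l^2g/q_l$. This density has a finite Fisher information $I(l)$, and (3) gives
$$
q_l\le C2^{-l\alpha},\qquad q_lI(l)=4\int\{(\chi_l\sqrt g)'\}^2\le C2^{l(2-\alpha)} .
$$
Let $I$ be the information of the random label. For $y\ge1$, apply the first bound to the labels with $2^l>y$, and the second, with Markov's inequality, to the others. This gives
$$
P(I>y^2)\le Cy^{-\alpha}, \tag{4}
$$
which is trivial for $0<y<1$. We reveal the labels to the statistician and write $I_i$ for the information of the $i$th one.

*Step 2: a prior.* Let $h=1/\lceil a^{-1/s}\rceil$, so that $h^da^\alpha\le1/n$. Take a smooth $\omega:\mathbb R^d\to[0,1]$ that equals one on $[-1/2,1/2]^d$ and is supported in $[-1,1]^d$. For each $j$, each grid point $z^*\in(h\mathbb Z)^d\cap[0,1]^d$ and each multi-index $\iota$ with $|\iota|\le n$, consider the function
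$$
z\mapsto c_1a\,2^{-|\iota|}\omega(y)y^\iota,\qquad y=(z_j-z^*)/h .
$$
Let $m_u$ be the combination of these functions with coefficient vector $u$. The coefficients are independent with density $\cos^2(\pi t/2)$ on $[-1,1]$, whose Fisher information is $\pi^2$.

The sum $\sum_\iota2^{-|\iota|}(1+|\iota|)^{\lceil s\rceil}$ is finite, the supports for different $z^*$ have bounded overlap, and $ah^{-s}\le C$. Hence $m_u\in\mathcal M^s$ for all $u$ if the constant $c_1$ is small.

Let $P_0$ and $P_1$ be the joint laws of the data and labels under this prior, with $\beta=0$ and $\beta=\delta e_1$, respectively.

*Step 3: reduction to a quadratic form.* The next argument is a Hellinger version of the van Trees bound [5]. Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. This quantity is subadditive over products and does not increase under measurable maps. For a shift by $t$ of a density with information $I$, it is at most $t^2I/4$.

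Condition on the covariates and labels. Let $\Phi$ be the matrix of the values of the basis functions at the $Z^i$, and let $x$ be the vector of first coordinates of the $X^i$. For any fixed vector $v$, the responses under $P_1$ equal
$$
\Phi(u+\delta v)+\{\epsilon+\delta(x-\Phi v)\}.
$$
They thus arise from the responses under $P_0$ by shifting the independent coordinates of $(u,\epsilon)$. The conditional value of $H^2$ is therefore at most $\delta^2/4$ times
$$
\min_v\Big\{\pi^2|v|^2+\sum_iI_i\big(x_i-(\Phi v)_i\big)^2\Big\}=x^\top Mx, \tag{5}
$$
where $M=\{\operatorname{diag}(I_i^{-1})+\pi^{-2}\Phi\Phi^\top\}^{-1}$. Given the $Z^i$ and the labels, the $x_i$ are independent, centered and bounded by one. Hence
$$
H^2(P_0,P_1)\le\delta^2nEM_{11}/4 . \tag{6}
$$

*Step 4: interpolation.* We bound $M_{11}$ by using (5) with $x=(1,0,\dots,0)^\top$. The choice $v=0$ gives $M_{11}\le I_1$.

Next fix $j$, let $z^*$ be a grid point nearest to $Z_j^1$, and put $y_i=(Z_j^i-z^*)/h$. Then $\omega(y_1)=1$. Let $\mathcal J=\{i\ge2:y_i\in[-1,1]^d\}$ and $\rho_i=|y_i-y_1|$. For $i\in\mathcal J$ we have $0<\rho_i\le2\sqrt d$ almost surely. For $\mathcal K\subset\mathcal J$, the polynomial
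$$
Q(y)=\prod_{i\in\mathcal K}\big\{1-(y-y_1)^\top(y_i-y_1)/\rho_i^2\big\}
$$
equals one at $y_1$ and vanishes at $y_i$ for $i\in\mathcal K$.

The norm $\|\sum c_\iota y^\iota\|=\sum2^{|\iota|}|c_\iota|$ is submultiplicative and dominates the supremum on $[-1,1]^d$. The $i$th factor of $Q$ has norm at most $5\sqrt d/\rho_i$. The function $\omega Q$ is a combination of basis functions with coefficient vector satisfying $|v|\le\|Q\|/(c_1a)$. Inserting this $v$ in (5) gives
$$
M_{11}\le Ca^{-2}\prod_{i\in\mathcal K}\frac{25d}{\rho_i^2}\ \Big(1+\sum_{i\in\mathcal J\setminus\mathcal K}B_i^2\Big),\qquad B_i=a\sqrt{I_i}.
$$
Bound the last factor by $\prod_{i\in\mathcal J\setminus\mathcal K}(1+B_i^2)$ and choose the best $\mathcal K$. We obtain $M_{11}\le Ca^{-2}\prod_{i\ge2}F_{ij}$, where
$$
F_{ij}=\min\{25d/\rho_i^2,\ 1+B_i^2\}\ \text{ for }i\in\mathcal J,\qquad F_{ij}=1\ \text{ otherwise}.
$$
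Note that $F_{ij}\ge1$.

*Step 5: expectation.* By (4), $E\min\{I_1,y\}\le Cy^{1-\alpha/2}$ for all $y>0$. The $F_{ij}$ are independent of $I_1$, and a minimum over $j$ is at most the geometric mean. With $\sigma=(2-\alpha)/(2k)<1$, it follows that
$$
EM_{11}\le Ca^{\alpha-2}\,E\prod_{i\ge2}\prod_{j=1}^kF_{ij}^\sigma . \tag{7}
$$
Given $Z^1$, the factors for different $i$ are independent.

Put $\nu=0$ if $kd\ge2$ or $\alpha>1$. In the remaining case, $k=d=1$ and $1/2<\alpha\le1$, put $\nu=1/2$. In all cases $\nu<\alpha$ and $0\le2\sigma-\nu<d$.

We always have $F_{ij}^\sigma-1\le B_i^2$. For $i\in\mathcal J$ and $B_i\ge1$ we also have $F_{ij}^\sigma\le C\rho_i^{-(2\sigma-\nu)}B_i^\nu$. Integrating over the position $Z_j^i$ with respect to Lebesgue measure gives
$$
\int(F_{ij}^\sigma-1)\,dz_j\le Ch^d\min\{B_i^2,B_i^\nu\}.
$$
If $k\ge2$, then $\nu=0$ and this is bounded. Expand $\prod_j\{1+(F_{ij}^\sigma-1)\}$, and use the upper bound in A1 and Fubini's theorem. For every $k$ we get
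$$
E\Big(\prod_jF_{ij}^\sigma\Bigm|Z^1\Big)\le1+Ch^dE\min\{B_i^2,B_i^\nu\}\le1+Ch^da^\alpha\le1+C/n .
$$
The middle inequality uses $P(B_i>y)\le C(a/y)^\alpha$ and $\nu<\alpha<2$.

By (6) and (7), $H^2(P_0,P_1)\le C\delta^2/\delta_n^2$. Take $\delta=2c\delta_n$ with $c$ so small that $H\le1/2$. Total variation is at most $H$, so the two error probabilities of any test of $P_0$ against $P_1$ sum to at least $1/2$. Applying this to the test that chooses the value of $\beta$ nearer to $\hat\beta$ proves the theorem. ∎

### Proof of Theorem 2

Let $\lambda$ be Lebesgue measure on $[0,1]^{kd}$.

**Lemma 1.** *Write $f\in\mathcal H$ as $f=f_\circ+\sum_jU_j(z_j)$, where $f_\circ$ is a constant and each $U_j$ has median zero under $\lambda$. Put $V_j=f-U_j$.*

*(a) For every monotone $F\ge0$, $\int F(V_j)\,d\lambda\le2\int F(f)\,d\lambda$.*

*(b) If $\lambda(|f|>t)\le\zeta<1/(3k+1)$, then $\lambda(|U_j|>2t)\le3\zeta$ and $|f_\circ|\le(2k+1)t$.*

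*(c) Under A1 and A2, there is $\zeta_0>0$, depending only on $k$ and $c_0$, such that $P(|v^\top X+f(Z)|>\zeta_0)>\zeta_0$ for all unit vectors $v$ and all $f\in\mathcal H$.*

*Proof.* Under $\lambda$, the variables $U_j$ and $V_j$ are independent, and each of the events $U_j\ge0$ and $U_j\le0$ has probability at least $1/2$. This gives (a).

Applying (a) to both tails gives $\lambda(|V_j|>t)\le2\zeta$, and hence the first claim in (b). There is then a point at which $|f|\le t$ and all $|U_j|\le2t$, which gives the second.

For (c), suppose that $P(|v^\top X+f|>\zeta)\le\zeta$ for a small $\zeta\le1$. Then $\lambda(|f|>2)\le\zeta/c_0$. By (b), the additive function $f'=f_\circ+\sum_jU_j1(|U_j|\le4)$ is bounded by $8k+2$ and differs from $f$ with probability at most $3k\zeta/c_0^2$. Thus
$$
E(v^\top X+f')^2\le\zeta^2+(8k+3)^2(1+3k/c_0^2)\zeta ,
$$
which contradicts A2 if $\zeta$ is small enough. ∎

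Fix $0<\zeta\le\zeta_0$ with $(3k+1)\zeta<c_0$, and put $f_0(x,z)=x^\top\beta+m(z)$.

*Step 1: a global estimator.* The logarithm of the covering number of $C^s(L)$ in the supremum norm, at radius $t$, is at most $Ct^{-d/s}$ ([20], Theorem 2.7.1). Hence the class
$$
\{x^\top\theta+f(z):\ |\theta|\le L,\ f\in\mathcal M^s\}
$$
contains an $a$-net $\mathcal N$ with $\log|\mathcal N|\le CN$. Call $f\in\mathcal N$ admissible if $Y^i\ge f(X^i,Z^i)-a$ for all observations in the first sample. An element $f^*$ within $a$ of $f_0$ is admissible.

A fixed $f$ with $P(Y<f-a)>y/n$ is admissible with probability at most $e^{-y}$. Take $y=\log|\mathcal N|+N$. With probability at least $1-e^{-N}$, all admissible $f$ satisfy
$$
P(Y<f-a)\le Ca^\alpha . \tag{8}
$$
The left side is at least $G(Ka)P(f-f_0>(K+1)a)$. By A4 we can choose the constant $K$ so that, for all admissible $f$,
$$
P(f-f_0>(K+1)a)\le\zeta/4 . \tag{9}
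$$

Let $P_n$ be the empirical measure of the first sample. Let $\bar f=x^\top\bar\beta+m^\circ(z)$ minimize, over admissible $f$,
$$
\max_{f'\text{ admissible}}P_n\big(f'-f>(K+2)a\big).
$$
Since $N=o(n)$, Hoeffding's inequality shows that, with probability tending to one, $P_n$ and $P$ differ by at most $\zeta/4$ on all $|\mathcal N|^2$ events of this form.

By (9), the criterion is then at most $\zeta/2$ at $f^*$, and so also at $\bar f$. Taking $f'=f^*$ gives $P(f_0-\bar f>(K+3)a)\le3\zeta/4$. Together with (9), this gives $P(|\bar f-f_0|>(K+3)a)\le\zeta$.

Lemma 1(c), applied to $(\bar f-f_0)/|\bar\beta-\beta|$, now forces $|\bar\beta-\beta|\le(K+3)a/\zeta_0$. With $\Delta^\circ=m^\circ-m$, and using (8), we conclude that for a constant $C_1$,
$$
|\bar\beta-\beta|\le C_1a,\qquad P(|\Delta^\circ|>C_1a)\le\zeta,\qquad P(\epsilon<\Delta^\circ-C_1a)\le C_1a^\alpha . \tag{10}
$$

*Step 2: local correction.* Condition on a first sample for which (10) holds. Decompose $\Delta^\circ$ as in Lemma 1, and fix $j$.

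Partition $[0,1]^d$ into cubes $Q$ of side $h_1$, and divide each into a fixed number of congruent subcubes $Q'$. We take this number so large that the oscillation on a subcube of any polynomial of degree less than $s$ is at most half its supremum norm on $Q$. This is possible by scaling and the equivalence of norms on a finite-dimensional space. Note that $n|Q'|a^\alpha\asymp\log n$.

In the second sample, let $r^i=Y^i-\bar f(X^i,Z^i)$ and
$$
e^i=r^i+U_j(Z_j^i)=\epsilon^i-X^{i\top}(\bar\beta-\beta)-V_j(Z^i).
$$
The function $V_j$ does not depend on $z_j$. So A1, A4, (10) and Lemma 1(a) give
$$
P(Z_j^i\in Q',\ e^i<-2C_1a)\le\frac{|Q'|}{c_0}\int P\big(\epsilon<V_j(z)-C_1a\big)\,d\lambda(z)\le C|Q'|a^\alpha,
$$
$$
P(Z_j^i\in Q',\ e^i\le b+2C_1a)\ge c_0|Q'|\,G(b)\,\lambda(V_j\ge-C_1a)\ge c|Q'|b^\alpha .
$$
The two corresponding counts are binomial. Their means are at most $C\log n$ and at least $c(\log n)^{1+\alpha s/d}$, respectively.

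Put $K_n=\lceil(\log n)^{1+\alpha s/(2d)}\rceil$. By Chernoff's bounds, the $K_n$th smallest $e^i$ with $Z_j^i\in Q'$ exists and lies in $[-2b,2b]$, except with probability $2e^{-cK_n}$. There are $O(n)$ subcubes, so this holds for all $j$ and $Q'$ with probability tending to one.

For a polynomial $F$, let $o(Q',F)$ be the $K_n$th smallest value of $r^i+F(Z_j^i)$ with $Z_j^i\in Q'$. Define $\hat U_j$ on $Q$ as a polynomial of degree less than $s$ that minimizes $\max_{Q'\subset Q}|o(Q',F)|$. A Taylor polynomial $F^*$ of $U_j$ is within $Cb$ of $U_j$ on $Q$, so the criterion at $F^*$ is at most $Cb$.

For any $F$, the difference $o(Q',F)-o(Q',F^*)$ lies between the infimum and the supremum of $F-F^*$ on $Q'$. Taking a subcube on which $|F-F^*|$ is largest gives
$$
\max_{Q'\subset Q}|o(Q',F)-o(Q',F^*)|\ge\tfrac12\sup_Q|F-F^*| .
$$
Hence a minimizer exists, and $\sup|\hat U_j-U_j|\le Cb$.

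Put $\tilde m=m^\circ-\sum_j\hat U_j$. By Lemma 1(b), the constant term of $\Delta^\circ$ is at most $(2k+1)C_1a$ in absolute value. Thus $\sup|\tilde m-m|\le C_2b$ for a constant $C_2$.

*Step 3: clipping.* Put $\bar m=\min\{m^\circ,\tilde m+C_2b\}$. Then $\Delta$ is the minimum of $\Delta^\circ$ and a function with values in $[0,2C_2b]$. So $\Delta\le\Delta^\circ$, $|\Delta|\le|\Delta^\circ|$ and $\Delta\le2C_2b$. By (10), the theorem holds with $C_*=\max\{C_1,2C_2\}$. ∎

### Proof of Theorem 3

Condition on the first two samples, and suppose that (i) and (ii) of Theorem 2 hold. Write $\|\cdot\|$ and $\|\cdot\|_n$ for the population and empirical $L_2$ norms. We have $R^i=D^i+\epsilon^i$, where
$$
D^i=X^{i\top}(\beta-\bar\beta)+(m-\tilde m)(Z^i),\qquad|D^i|\le2C_*b .
$$
Also $\sum_iw^i=0$, $n^{-1}\sum_i|w^i|^2\le1$ and $n^{-1}\sum_iw^iX^{i\top}=\hat\Gamma$. Define
$$
S_0(t)=\frac{\sum_iw^ie^{-tD^i}}{\sum_ie^{-tD^i}} .
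$$
Then $S_0(0)=0$ and $S_0'(0)=-n^{-1}\sum_iw^iD^i$. Consequently
$$
\hat\Gamma(\hat\beta-\beta)=W_1-W_2-W_3, \tag{11}
$$
where
$$
W_1=n^{-1}\sum_iw^i(m-\tilde m)(Z^i),\qquad W_2=\sum_l\gamma_l\frac{S_0(t_l)}{t_l}-S_0'(0),\qquad W_3=\sum_l\gamma_l\frac{S(t_l)-S_0(t_l)}{t_l}.
$$

*The matrix $\hat\Gamma$.* Let $F=\theta^\top x+f(z)$ with $f\in\mathcal S(h_2)$. By A2 and A1, both $|\theta|$ and $\|f\|_{L_2(\lambda)}$ are at most $C\|F\|$. Under $\lambda$, the mean and the centered components of $f$ are orthogonal, and each component is piecewise polynomial. Hence $\sup F^2\le Ch_2^{-d}\|F\|^2$. Any orthonormal basis of the space of these functions therefore has sum of squares at most $Ch_2^{-d}$.

We use the matrix Chernoff inequality ([19], Theorem 1.1) in the following form. Consider i.i.d. non-negative definite matrices of order $K$ with identity mean and norm at most $\Lambda$. The average of $n$ of them has smallest eigenvalue at least $1/2$, except with probability $Ke^{-n/(8\Lambda)}$.

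In both cases of the theorem, $nh_2^d\ge c(\log n)^2$. So, with probability tending to one,
$$
\|F\|_n^2\ge\|F\|^2/2\quad\text{for all such }F. \tag{12}
$$
On this event, A2 gives $v^\top\hat\Gamma v=\min_{f\in\mathcal S(h_2)}\|v^\top X-f\|_n^2\ge c_0/2$ for all unit vectors $v$.

*The term $W_2$.* For complex $|t|\le2\tau$ we have $|tD^i|\le1$. Hence $\operatorname{Re}e^{-tD^i}\ge e^{-1}\cos1$, and $S_0$ is analytic and bounded by $C$ on this disc. By the maximum principle, $S_0(t)/t$ is bounded there by $C/\tau$. By Cauchy's estimates, its Taylor polynomial of degree $J-1$ approximates it on $[0,\tau]$ to within $C2^{-J}/\tau$.

The weights $\gamma_l$ reproduce the value at zero of every polynomial of degree less than $J$. From $\cot\vartheta\le1/\vartheta$ and $\sin\vartheta\ge2\vartheta/\pi$,
$$
|\gamma_l|\le2/l,\qquad t_l\ge\tau l^2/(4J^2). \tag{13}
$$
Thus $|W_2|\le Cb(\log J)/n=o(\delta_n)$.

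*The term $W_3$.* Condition also on the covariates of the third sample. Put $\ell(t)=Ee^{-t\epsilon}$. For $1\le t\le\tau$, a range that includes every $t_l$,
$$
\ell(t)\ge e^{-1}G(1/t)\ge ct^{-\alpha},\qquad\operatorname{var}(e^{-t\epsilon})\le\ell(t).
$$
Since $\sum_i\{w^i-S_0(t)\}e^{-tD^i}=0$, we have
$$
S(t)-S_0(t)=\frac{\sum_i\{w^i-S_0(t)\}e^{-tD^i}\{e^{-t\epsilon^i}-\ell(t)\}}{\sum_ie^{-tD^i}e^{-t\epsilon^i}} .
$$
The numerator has second moment at most $Cn\ell(t)$. By Chebyshev's inequality, the denominator exceeds $cn\ell(t)$ except with probability $C/\{n\ell(t)\}\le C/N$. As $J/N\to0$, this holds at all nodes on an event $\mathcal A$ whose probability tends to one. Therefore
$$
E|S(t_l)-S_0(t_l)|1_{\mathcal A}\le Ct_l^{\alpha/2}n^{-1/2}.
$$
By (13) and $\alpha<2$,
$$
E|W_3|1_{\mathcal A}\le Cn^{-1/2}(\tau/J^2)^{\alpha/2-1}\sum_ll^{\alpha-3}\le C\delta_n(\log n)^{(2-\alpha)(1+s/(2d))}.
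$$

*The term $W_1$ in case (a).* Here $h_2\le h_1$, so $\mathcal S(h_1)\subset\mathcal S(h_2)$. By Theorem 2(ii), $m-\tilde m$ is uniformly within $Ch_2^s$ of an element of $\mathcal S(h_2)$. The $w^i$ are orthogonal to that space, so $|W_1|\le Ch_2^s$. This is $o(\delta_n)$, because $s/d>(2s+d)/(2\alpha s+2d)$ is equivalent to $2\alpha s^2>d^2$.

*The term $W_1$ in case (b).* Let $\Pi_n$ be the empirical projection onto $\mathcal S(h_2)$, and put $X_\perp=X-\eta(Z)$. Then
$$
w=X_\perp+(\eta-\Pi_n\eta)-\Pi_nX_\perp .
$$
The function $m-\tilde m$ is additive and bounded by $C_*b$. Its product with $X_\perp$ has mean zero, so the first term contributes $O_p(bn^{-1/2})$ to $W_1$. For the second term, $\|\eta-\Pi_n\eta\|_n\le Ch_2^r$.

For the third, let $\{\phi_l\}$ be an orthonormal basis of $\mathcal S(h_2)$. On the event (12),
$$
\|\Pi_nX_\perp\|_n^2\le2\sum_l\Big|n^{-1}\sum_i\phi_l(Z^i)X_\perp^i\Big|^2 .
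$$
The right side has expectation at most $C/(nh_2^d)$, since $E\phi_l(Z)X_\perp=0$. By the Cauchy–Schwarz inequality, $W_1=O_p(bn^{-r/(2r+d)})$. This is $o_p(aN^{-1/2})=o_p(\delta_n)$, because $r/(2r+d)>d/(2\alpha s+2d)$ is equivalent to $2\alpha sr>d^2$. The theorem follows from (11).

Finally, suppose that the coordinates of $\mu$ lie in $\mathcal M^r$, so that $\eta=\mu$. Let $\mu_h$ be the piecewise Taylor approximation of $\mu$ with coordinates in $\mathcal S(h_2)$. By (12) and the last bounds,
$$
\|\Pi_nX-\mu_h\|\le\sqrt2\big(\|\Pi_nX_\perp\|_n+\|\mu-\mu_h\|_n\big)=O_p(n^{-r/(2r+d)}).
$$
Computing $\Pi_nX$ from the first sample and projecting its values onto the unit ball gives an estimator that satisfies B3. ∎

### Proof of Theorem 4

Condition on the first two samples, and suppose that (i) and (iii) of Theorem 2 hold. Then $\beta\in\Theta$. Put $u=\theta-\beta$ and $a'=6C_*a$. The argument of $\psi$ is $\{\epsilon-\Delta(Z)-u^\top X\}/a'$.

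Let $u$ range over the cube $\mathcal U=[-2C_*a,2C_*a]^p$, which contains $\Theta-\beta$. For a suitable $C'$, the function $\psi$ and all its derivatives vanish at this argument outside the event $\mathcal E=\{\epsilon\le\Delta(Z)+C'a\}$. By B2 and A4,
$$
P(\mathcal E|X,Z)\le C\{(\Delta-2C_*a)_+^\alpha+a^\alpha\}\le C\{P(\epsilon<\Delta-C_*a\mid Z)+a^\alpha\}.
$$
Theorem 2(iii) therefore gives
$$
P(\mathcal E)\le Ca^\alpha,\qquad P(\mathcal E|X,Z)\le Cb^\alpha . \tag{14}
$$
Put $r_n=(a^\alpha/n)^{1/2}=a^\alpha N^{-1/2}=a^{\alpha-1}\delta_n$.

*Fluctuation.* A smooth function $F$ on a cube of side $l$ satisfies
$$
\sup|F|\le\sum_{\mathcal K\subset\{1,\dots,p\}}l^{|\mathcal K|}\operatorname{ave}|\partial_{\mathcal K}F|,
$$
where $\partial_{\mathcal K}$ differentiates once in each coordinate of $\mathcal K$ and the average is over the cube. This follows by iterating the one-dimensional inequality.

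Apply it to $T-ET$ on $\mathcal U$. The function $a^{|\mathcal K|}\partial_{\mathcal K}T$ is an average of i.i.d. terms bounded by $C1_{\mathcal E}$. So (14) gives $E\sup_\Theta|T-ET|\le Cr_n$.

*Mean.* Put $\Psi(y)=E\psi((\epsilon-y)/a')$ and
$$
T_0(\theta)=E\big[\{X-\mu(Z)\}\Psi(\Delta(Z)+u^\top X)\big].
$$
Then $T_0(\beta)=0$. By (14) and B3,
$$
\sup_\Theta|ET-T_0|\le Cb^\alpha\|\hat\mu-\mu\|=o_p(r_n). \tag{15}
$$
The function $\Psi$ is non-decreasing, and $\Psi'(y)\ge cG(a'/2)/a'\ge ca^{\alpha-1}$ for $|y|\le a'/2$. For $\theta\in\Theta$, the argument $\Delta+u^\top X$ lies in this range on the set $\mathcal G=\{|\Delta(Z)|\le C_*a\}$.

Write the conditional covariance as half the expected product of differences between two conditionally independent copies of $X$. This gives
$$
u^\top T_0(\theta)=E\operatorname{cov}\{u^\top X,\Psi(\Delta+u^\top X)\mid Z\}\ge ca^{\alpha-1}E[\operatorname{var}(u^\top X|Z)1_{\mathcal G}]\ge ca^{\alpha-1}|u|^2 .
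$$
The last step uses B1, $|X|\le1$ and $P(\mathcal G^c)\le c_0/2$. We have shown that $T(\beta)=O_p(r_n)$ and that, uniformly over $\Theta$,
$$
ca^{\alpha-1}|\theta-\beta|\le|T(\theta)|+O_p(r_n). \tag{16}
$$
Since $|T(\check\beta)|\le|T(\beta)|$, it follows that $\check\beta-\beta=O_p(\delta_n)$.

*Confidence set.* Let $\Omega=E\xi^1(\beta)\xi^1(\beta)^\top$. Its eigenvalues are at most $Ca^\alpha$ by (14). On $\mathcal G\cap\{\epsilon\le a'/2\}$, the factor $\psi$ is at least $\psi(2/3)>0$. Also $E[\{v^\top(X-\hat\mu)\}^2|Z]\ge\operatorname{var}(v^\top X|Z)$. So A4 and B1 show that the eigenvalues are at least $ca^\alpha$.

The $\xi^i(\beta)$ are bounded by 2, their mean is $o_p(r_n)$ by (15), and $na^\alpha\to\infty$. By Lindeberg's theorem, $\sqrt n\,\Omega^{-1/2}T(\beta)$ is asymptotically standard normal along every sequence of distributions in the model. The entries of $\hat\Omega(\beta)$ have variance at most $Ca^\alpha/n=o(a^{2\alpha})$, so $\Omega^{-1/2}\hat\Omega(\beta)\Omega^{-1/2}$ tends in probability to the identity. This proves the statement on coverage.

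Finally, $\sup_\Theta\operatorname{tr}\hat\Omega(\theta)\le4n^{-1}\sum_i1_{\mathcal E^i}=O_p(a^\alpha)$, and $T(\theta)$ lies in the range of $\hat\Omega(\theta)$. Every $\theta\in\mathcal C$ therefore satisfies $|T(\theta)|^2\le x\operatorname{tr}\hat\Omega(\theta)/n=O_p(r_n^2)$. The bound on the diameter follows from (16). ∎
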